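\documentclass[11pt]{article}

\usepackage[a4paper,top=3.0cm,bottom=2.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\T}{{\rm T}}
\newcommand{\F}{{\rm F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Long-time optimality of the ensemble Kalman-Bucy filter for partially observed processes and small measurement noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
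The deterministic ensemble Kalman-Bucy filter is known to have mean squared error of order $\eps^{1/2}$ for a fully observed process with Lipschitz drift and measurement error variance $\eps$. We prove that it is asymptotically optimal. For every ensemble size above the state dimension, the Gaussian distribution with the ensemble mean and covariance stays close to the true filtering distribution in relative entropy at all large times. Partial observations and degenerate model noise are allowed, provided the nonlinearity acts in the directions of the noise. In this class the filter is accurate for all Lipschitz nonlinearities if and only if the linear part has no zero in the closed right half-plane. If there is such a zero, no other filter has this property either. For fully observed processes we also prove optimality for dissipative drifts such as the Lorenz-63 system, and we show that accuracy fails when the ensemble size does not exceed the state dimension.
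\end{abstract}

\noindent {\bf AMS(MOS) subject classifications.} 93E11, 60G35, 62M20, 65C05, 60H07

\section{Introduction}

We study the estimation of a diffusion process
\begin{equation}\label{signal}
\dd X_t=f(X_t)\dd t+\sqrt2\,C\dd W_t
\end{equation}
with values in $\R^{N_x}$ from the observations
\begin{equation}\label{obs}
\dd Y_t=HX_t\dd t+R^{1/2}\dd B_t,\qquad Y_0=0 .
\end{equation}
The Brownian motions $W$, $B$ and the square integrable initial state $X_0$ are independent, and $R$ is positive definite. We put $D=CC^\T$ and $S=H^\T R^{-1}H$. The filtering distribution $\pi_t$ is the law of $X_t$ given $\Y_t=\sigma(Y_s:s\le t)$. Its mean $\hat x_t$ has the smallest mean squared error of all estimators based on the observations.

The deterministic ensemble Kalman-Bucy filter (EnKBF) \cite{BR12,dWRS18} moves $M$ particles according to
\begin{equation}\label{EnKBF}
\dd X^i_t=f(X^i_t)\dd t+DP_t^{+}(X^i_t-\bar x_t)\dd t-\frac12P_tH^\T R^{-1}\left(HX^i_t\dd t+H\bar x_t\dd t-2\dd Y_t\right),
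\end{equation}
where
\[
\bar x_t=\frac1M\sum_{i=1}^MX^i_t,\qquad P_t=\frac1{M-1}\sum_{i=1}^M(X^i_t-\bar x_t)(X^i_t-\bar x_t)^\T ,
\]
and $P_t^+$ is the Moore-Penrose inverse. We take the initial ensemble to be deterministic; an independent random one is covered by conditioning. The estimation error is $e_t=X_t-\bar x_t$.

De Wiljes, Reich and Stannat \cite[Theorem 3.4]{dWRS18} proved that $\limsup_{t\to\infty}\E\|e_t\|^2\le c\,\eps^{1/2}$ for $H=I$, $R=\eps I$ with small $\eps$, invertible $D$, globally Lipschitz $f$ and $M>N_x$. Their constant depends on $M$, and the eigenvalues of $P_0$ must already be of order $\eps^{1/2}$. They expected the result to extend to partial observations under observability and controllability, and to the Lorenz-63 system. Their experiments also suggested the same rate for $M\le N_x$. De Wiljes and Tong \cite{dWT20} obtained the order $\eps^{1/2}$, with constants independent of $M$ and with pathwise bounds, for a localized filter and complete observations. Accuracy has also been proved for filters with covariance inflation, under complete observations in \cite{KLS14} and under partial observations of dissipative systems in \cite{BB24,SW24}. None of these results compares the filter with $\pi_t$.

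Comparisons with $\pi_t$ that hold uniformly in time are available for linear models; see \cite{DMT18,BDM23} and the recent papers \cite{CSW26,HPS26}. For nearly linear models in discrete time, Calvello, Monmarch\'e, Stuart and Vaes \cite{CMSV26} bound the distance to the filtering distribution on finite time intervals for large ensembles. For the extended Kalman filter with small noise, asymptotic optimality goes back to Picard \cite{Pic86,Pic91}. Kwakernaak and Sivan \cite{KS72a} determined when the error of the optimal linear filter vanishes with the measurement noise, and van Handel \cite{vH09} studied this question for ergodic nonlinear signals. We know of no earlier time-uniform comparison of a finite ensemble Kalman filter with $\pi_t$ for a nonlinear model.

In Sections \ref{sec-wp} to \ref{sec-small} the drift has the form
\begin{equation}\label{drift}
f(x)=Ax+Cg(x),\qquad \|g(x)-g(y)\|\le L\|x-y\|,\qquad (A,C)\ \text{controllable},
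\end{equation}
with $L>0$. If $D$ is invertible, every globally Lipschitz drift is of this form, with $A=0$ and $g=C^\T D^{-1}f$. The class also contains processes with degenerate noise, such as Langevin dynamics. Let $P_\infty$ be the stationary Kalman-Bucy covariance of the linear part, let $\alpha$ be the decay rate of its error dynamics, and put $\delta^2=L^2\|P_\infty\|/\alpha$. After establishing covariance bounds in Section \ref{sec-wp}, we prove in Theorem \ref{thm-main} that for small $\delta$, every $M>N_x$, every invertible $P_0$ and all large $t$,
\[
(1-c\delta)P_\infty\le\E[e_te_t^\T]\le(1+c\delta)P_\infty,\qquad
\E\KL\left(\pi_t\,|\,{\rm N}(\bar x_t,P_t)\right)\le c\delta^2 .
\]
Here $\KL$ is the relative entropy and $c$ depends only on $N_x$. In the setting of \cite{dWRS18} we obtain
\begin{equation}\label{sharp}
\E\|e_t\|^2=\sqrt{2\eps}\,\tr D^{1/2}+{\cal O}(\eps),\qquad
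\E\|e_t\|^2-\E\|X_t-\hat x_t\|^2={\cal O}(\eps^{3/2}).
\end{equation}

Section \ref{sec-small} identifies the observation operators for which small measurement noise gives accuracy for every $g$. The condition is that $(A,C,H)$ has no zero in the closed right half-plane, and it is necessary even for the optimal filter. In Section \ref{sec-lorenz} we extend (\ref{sharp}) and the entropy bound to fully observed dissipative systems, including Lorenz-63 and Lorenz-96. Section \ref{sec-singular} shows that for $H=I$, invertible $D$ and $M\le N_x$ the error does not tend to zero with $\eps$. Section \ref{sec-examples} contains two examples, one of which shows that the filter can diverge when $\delta$ is not small.

The comparison with $\pi_t$ uses Bismut's integration by parts formula \cite{Bis81}. The idea of assessing an approximate filter by such a formula is taken from Picard \cite{Pic91}. The new step is to build the perturbation from the ensemble itself. This yields an exact representation of the logarithmic gradient of $\pi_t/{\rm N}(\bar x_t,P_t)$ through a linear equation, (\ref{zeta}) below, from which the measurement noise has cancelled.

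\section{Well-posedness and covariance bounds for partially observed processes}\label{sec-wp}

Assume (\ref{drift}), $M>N_x$, and that $P_0$ is invertible. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_\F$ for the Frobenius norm, and $\|x\|_P^2=\langle x,P^{-1}x\rangle$. Bars denote ensemble averages. As long as $P_t$ is invertible, let
\[
G_t=\frac1{M-1}\sum_{i=1}^M(g(X^i_t)-\bar g_t)(X^i_t-\bar x_t)^\T P_t^{-1}
\]
be the slope of the least squares affine fit to $g$ on the ensemble. The fit is an orthogonal projection, and the mean minimizes the sum of squared deviations. Therefore
\begin{equation}\label{G}
\|G_tP_t^{1/2}\|_\F^2\le\frac1{M-1}\sum_{i=1}^M\|g(X^i_t)-g(\bar x_t)\|^2\le L^2\tr P_t,
\qquad \|\bar g_t-g(\bar x_t)\|^2\le L^2\tr P_t .
\end{equation}
Equation (\ref{EnKBF}) gives
\begin{align}
\dd\bar x_t&=(A\bar x_t+C\bar g_t)\dd t+P_tH^\T R^{-1}(\dd Y_t-H\bar x_t\dd t),\label{mean}\\
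\dot P_t&=(A+CG_t)P_t+P_t(A+CG_t)^\T+2D-P_tSP_t .\label{cov}
\end{align}

\begin{proposition}\label{prop-wp}
The system (\ref{EnKBF}) has a unique global strong solution, which is adapted to $(\Y_t)$. On every bounded time interval, $P_t$, $P_t^{-1}$ and $G_t$ are bounded by deterministic constants, and $\E\|e_t\|^2$ is bounded.
\end{proposition}

\begin{proof}
The coefficients are locally Lipschitz on the open set where $P_t$ is invertible, so there is a unique maximal solution driven by $Y$. By (\ref{G}) and (\ref{cov}),
\begin{align*}
\frac{\dd}{\dd t}\tr P_t&\le2(\|A\|+L\|C\|)\tr P_t+2\tr D,\\
\frac{\dd}{\dd t}\log\det P_t&=2\tr A+2\tr(G_tP_t^{1/2}P_t^{-1/2}C)+2\|P_t^{-1/2}C\|_\F^2-\tr(SP_t)\\
&\ge2\tr A-\left(\tfrac12L^2+\|S\|\right)\tr P_t .
\end{align*}
These inequalities bound $P_t$ and $P_t^{-1}$, and then $G_t$. The coefficients of (\ref{mean}) consequently grow at most linearly in $(\bar x_t,X_t)$. This excludes explosion and gives the moment bound.
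\end{proof}

Suppose from now on that $(A,H)$ is also detectable. The algebraic Riccati equation
\begin{equation}\label{ARE}
AP_\infty+P_\infty A^\T+2D-P_\infty SP_\infty=0
\end{equation}
then has a unique positive definite solution, and $A_\infty=A-P_\infty S$ has all its eigenvalues in the open left half-plane \cite{KS72b,LR95}. Define
\begin{equation}\label{delta}
\alpha=\min\{-\re s:\ s\text{ is an eigenvalue of }A_\infty\},\qquad \delta=L\left(\|P_\infty\|/\alpha\right)^{1/2}.
\end{equation}
The filter is equivariant under linear changes of variables and under rescaling of time. We pass to the processes $P_\infty^{-1/2}X_{t/\alpha}$ and $\alpha^{1/2}R^{-1/2}Y_{t/\alpha}$. The matrix $C$ becomes $\alpha^{-1/2}P_\infty^{-1/2}C$, and $g$ becomes $\alpha^{-1/2}g(P_\infty^{1/2}\,\cdot)$. We may thus assume
\begin{equation}\label{normal}
P_\infty=I,\qquad R=I,\qquad\alpha=1,\qquad L=\delta,\qquad A_\infty^\T=-(A+2D),\qquad A_\infty+A_\infty^\T=-(2D+S),
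\end{equation}
where the last two identities restate (\ref{ARE}). In this section and the next, the constants $c$, $\kappa$, $T$ and $\delta_0$ depend only on $N_x$. The value of $c$ may change from line to line, and $\delta_0$ is decreased finitely many times. No bound on the normalized matrices $A$, $C$ and $H$ is used. This matters because they may contain widely separated time scales when the measurement noise is small.

\begin{lemma}\label{lem-decay} (uniform decay)
Under (\ref{normal}), $\|e^{tA_\infty}\|\le\kappa e^{-t/2}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By (\ref{normal}), $\|e^{tA_\infty}\|\le1$. Write the Schur form of $e^{A_\infty}$ as $\Lambda+U$, with $\Lambda$ diagonal and $U$ strictly upper triangular. Then $\|\Lambda\|\le e^{-1}$ and $\|U\|\le2$. A product of these matrices with $N_x$ or more factors $U$ vanishes. For integers $k\ge0$ it follows that
$\|e^{kA_\infty}\|\le\sum_{j<N_x}\binom kj2^je^{-(k-j)}\le c\,e^{-k/2}$.
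\end{proof}

Fix $t$ and a unit vector $v$, and put $v_s=e^{(t-s)A_\infty^\T}v$ for $s\le t$. Then $\dot v_s=(A+2D)v_s$ and
\begin{equation}\label{vs}
\frac{\dd}{\dd s}\|v_s\|^2=2\|C^\T v_s\|^2+\|Hv_s\|^2,\qquad
\int_0^t2\|C^\T v_s\|^2\dd s\le1,\qquad\|v_s\|\le\kappa e^{-(t-s)/2}.
\end{equation}
The difference $\Delta_s=P_s-I$ satisfies
$\dot\Delta=A_\infty\Delta+\Delta A_\infty^\T-\Delta S\Delta+CGP+PG^\T C^\T$, so that
\begin{equation}\label{Dv}
\frac{\dd}{\dd s}\langle v_s,\Delta_sv_s\rangle=-\|H\Delta_sv_s\|^2+2\langle C^\T v_s,G_sP_sv_s\rangle .
\end{equation}

\begin{lemma}\label{lem-cov} (upper and lower bounds on $P_t$)
Under (\ref{normal}) and for $\delta\le\delta_0$, there is a deterministic $t_0>0$ such that $\|P_t-I\|\le c\delta\le\frac12$ and $\|G_t\|\le c\delta$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
By (\ref{G}), $\|G_sP_s\|\le c\delta\|P_s\|$. Integrate (\ref{Dv}), apply the Cauchy-Schwarz inequality with (\ref{vs}), and maximize over $v$. This gives
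\[
\|P_t\|\le1+\kappa^2e^{-t}\|P_0\|+c\delta\,y_t^{1/2},\qquad y_t=\int_0^te^{-(t-s)}\|P_s\|^2\dd s .
\]
For small $\delta_0$ we obtain $\dot y_t=-y_t+\|P_t\|^2\le-\frac12y_t+2(1+\kappa^2e^{-t}\|P_0\|)^2$. Hence $y_t\le5$ and $\|P_t\|\le1+c\delta\le2$ for all $t$ beyond a deterministic time $t_1$.

For the lower bound, (\ref{cov}) and completion of the square give
\begin{align*}
\frac{\dd}{\dd s}\|v_s\|_{P_s}^2&=2\langle C^\T P_s^{-1}v_s,2C^\T v_s-G_sv_s\rangle-2\|C^\T P_s^{-1}v_s\|^2+\|Hv_s\|^2\\
&\le\tfrac12\|2C^\T v_s-G_sv_s\|^2+\|Hv_s\|^2
=\frac{\dd}{\dd s}\|v_s\|^2-2\langle C^\T v_s,G_sv_s\rangle+\tfrac12\|G_sv_s\|^2 .
\end{align*}
Integration over $[t_1,t]$ yields
\[
\|P_t^{-1}\|\le1+\kappa^2e^{-(t-t_1)}\|P_{t_1}^{-1}\|+(2z_t)^{1/2}+\tfrac12z_t,\qquad
z_t=\kappa^2\int_{t_1}^te^{-(t-s)}\|G_s\|^2\dd s .
\]
For $t\ge t_1$, (\ref{G}) gives $\|G_t\|^2\le2N_x\delta^2\|P_t^{-1}\|$. Therefore
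\[
\dot z_t\le-z_t+c\delta^2\left(2+z_t+\kappa^2e^{-(t-t_1)}\|P_{t_1}^{-1}\|\right).
\]
The norm $\|P_{t_1}^{-1}\|$ has a deterministic bound by Proposition \ref{prop-wp}. So $z_t\le c\delta^2$ and $\|P_t^{-1}\|\le1+c\delta$ beyond a deterministic time, and the assertion follows.
\end{proof}

The error dynamics are governed by $F_t=A+CG_t-P_tS$. Let $\Phi_{s,t}$ be the propagator of $\dot w=F_tw$. Equation (\ref{cov}) can be written as $\dot P=FP+PF^\T+2D+PSP$. Every solution of $\dot w=F_tw$ therefore obeys the usual Lyapunov identity of Kalman filter theory,
\begin{equation}\label{lyap}
\frac{\dd}{\dd t}\|w_t\|^2_{P_t}=-2\|C^\T P_t^{-1}w_t\|^2-\langle w_t,Sw_t\rangle\le0 .
\end{equation}

\begin{lemma}\label{lem-contr} (contraction of the error dynamics)
Under (\ref{normal}) and for $\delta\le\delta_0$, we have $\|\Phi_{s,s+T}w\|_{P_{s+T}}\le\frac12\|w\|_{P_s}$ for all $s\ge t_0$ and all $w$.
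\end{lemma}

\begin{proof}
Choose $T$ with $\kappa e^{-T/2}\le\frac18$. Let $t=s+T$ and $w_r=\Phi_{s,r}w$. By (\ref{lyap}) and Lemma \ref{lem-cov}, $\|w_r\|\le2\|w\|$ and $\int_s^t\|Hw_r\|^2\dd r\le2\|w\|^2$. By (\ref{vs}), (\ref{Dv}) and Lemma \ref{lem-cov}, $\int_s^t\|H\Delta_rv_r\|^2\dd r\le c\delta$. Since $F_r=A_\infty+CG_r-\Delta_rS$,
\[
\langle v,w_t\rangle=\langle v_s,w\rangle+\int_s^t\left(\langle C^\T v_r,G_rw_r\rangle-\langle H\Delta_rv_r,Hw_r\rangle\right)\dd r
\le\left(\tfrac18+c\delta T^{1/2}+c\delta^{1/2}\right)\|w\| .
\]
Thus $\|w_t\|\le\frac14\|w\|$ for small $\delta_0$. Passing to the weighted norms costs at most a factor $2$.
\end{proof}

\section{Accuracy and optimality of the ensemble Kalman-Bucy filter for finite ensemble sizes}\label{sec-accuracy}

We now compare the filter with $\pi_t$. The first lemma requires only (\ref{drift}). By Girsanov's theorem, the law of $X_s$ is absolutely continuous with respect to the law it would have for $g=0$. By controllability, the latter has a Lebesgue density for $s>0$. Rademacher's theorem therefore shows that the Jacobian $J_s=\nabla g(X_s)$ exists almost surely, and $\|J_s\|\le L$. A \emph{test function} will mean a $C^1$ function $\phi:\R^{N_x}\to\R$ with bounded gradient.

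\begin{lemma}\label{lem-ibp} (integration by parts)
Let $U$ be a bounded matrix-valued process on $[0,t]$, progressively measurable for $(\Y_s)$, and let $\dot\Psi_s=A\Psi_s+CU_s$ with $\Psi_0=0$. Put
\begin{equation}\label{Xi}
\Xi_t=\frac1{\sqrt2}\int_0^t(U_s-J_s\Psi_s)^\T\dd W_s-\int_0^t\Psi_s^\T H^\T R^{-1/2}\dd B_s .
\end{equation}
Then $\Psi_t^\T\,\E[\nabla\phi(X_t)\,|\,\Y_t]=\E[\phi(X_t)\Xi_t\,|\,\Y_t]$ for every test function $\phi$.
\end{lemma}

\begin{proof}
It suffices to treat the case of a single column. For real $\theta$ put $X^\theta=X+\theta\Psi$ and
\[
a^\theta_s=2^{-1/2}\left(\theta U_s+g(X_s)-g(X_s^\theta)\right),\qquad b^\theta_s=-\theta R^{-1/2}H\Psi_s .
\]
The pair $(X^\theta,Y)$ solves (\ref{signal})--(\ref{obs}) with initial state $X_0$ and driving processes $W+\int a^\theta\dd s$ and $B+\int b^\theta\dd s$. The drifts $a^\theta$ and $b^\theta$ are adapted and bounded by a constant times $|\theta|$. Let $Z^\theta$ be the Girsanov density under which the new driving processes are independent Brownian motions. By uniqueness in law,
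\[
\E\left[\phi(X_t+\theta\Psi_t)\,\chi(Y)Z^\theta\right]=\E[\phi(X_t)\chi(Y)]
\]
for every bounded measurable functional $\chi$ of the observations up to time $t$. As $\theta\to0$, the quotient $a_s^\theta/\theta$ converges boundedly to $2^{-1/2}(U_s-J_s\Psi_s)$. Hence $(Z^\theta-1)/\theta\to-\Xi_t$ in $L^2$, and differentiation at $\theta=0$ gives the claim.
\end{proof}

\begin{lemma}\label{lem-stein} (comparison with the filtering distribution)
Let $e_t$ and a random vector $\zeta_t$ be square integrable, let $P_t$ be invertible, and suppose that for all test functions
\begin{equation}\label{stein}
\E[\nabla\phi(X_t)\,|\,\Y_t]=P_t^{-1}\E[\phi(X_t)(e_t+\zeta_t)\,|\,\Y_t].
\end{equation}
Then, almost surely,
\begin{gather}
\bar x_t-\hat x_t=\E[\zeta_t\,|\,\Y_t],\qquad\E[(e_t+\zeta_t)e_t^\T\,|\,\Y_t]=P_t,\label{moments}\\
\KL\left(\pi_t\,|\,{\rm N}(\bar x_t,P_t)\right)\le\tfrac12\E\left[\|\zeta_t\|^2_{P_t}\,|\,\Y_t\right].\label{LSI}
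\end{gather}
\end{lemma}

\begin{proof}
Constant and linear test functions give (\ref{moments}). Next apply (\ref{stein}) to a countable dense family of compactly supported test functions. Almost surely, the distributional gradient of $\pi_t$ is $-\beta\pi_t$, where $\beta\in L^2(\pi_t)$ is defined by
\[
\beta(X_t)=P_t^{-1}\left(e_t+\E[\zeta_t\,|\,X_t,\Y_t]\right).
\]
In particular, $\pi_t$ has a weakly differentiable density. The logarithmic Sobolev inequality \cite{Gro75} for $\mu={\rm N}(m,P)$ states that
$\KL(\pi\,|\,\mu)\le\frac12\int\|P^{1/2}\nabla\log(\dd\pi/\dd\mu)\|^2\dd\pi$.
In our case the logarithmic gradient at $X_t$ is $-P_t^{-1}\E[\zeta_t\,|\,X_t,\Y_t]$, and Jensen's inequality gives (\ref{LSI}).
\end{proof}

It remains to construct a small $\zeta_t$. Assume (\ref{normal}) and $\delta\le\delta_0$. On $[0,t_0]$ we use controllability to choose a bounded deterministic $U$ with $\Psi_{t_0}=I$. For $t>t_0$ we use the feedback
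\[
U_t=(G_t+2C^\T P_t^{-1})\Psi_t,\qquad\text{so that}\qquad\dot\Psi_t=(A+CG_t+2DP_t^{-1})\Psi_t .
\]
By Proposition \ref{prop-wp}, $U$, $\Psi$ and $\Psi^{-1}$ are bounded on compact subintervals of $[t_0,\infty)$. Lemma \ref{lem-ibp} shows that (\ref{stein}) holds for $t\ge t_0$ with
\[
\zeta_t=P_t\Psi_t^{-\T}\Xi_t-e_t .
\]
Equation (\ref{cov}) gives $\frac{\dd}{\dd t}(P_t\Psi_t^{-\T})=F_tP_t\Psi_t^{-\T}$. Together with (\ref{Xi}) this yields
\[
\dd(e_t+\zeta_t)=F_t(e_t+\zeta_t)\dd t+\sqrt2\,C\dd W_t+\frac1{\sqrt2}P_t(G_t-J_t)^\T\dd W_t-P_tH^\T\dd B_t .
\]
On the other hand, (\ref{signal}) and (\ref{mean}) give
\[
\dd e_t=F_te_t\dd t+C\rho_t\dd t+\sqrt2\,C\dd W_t-P_tH^\T\dd B_t,\qquad\rho_t=g(X_t)-\bar g_t-G_te_t .
\]
Subtracting, we arrive at
\begin{equation}\label{zeta}
\dd\zeta_t=F_t\zeta_t\dd t-C\rho_t\dd t+\frac1{\sqrt2}P_t(G_t-J_t)^\T\dd W_t .
\end{equation}
Both forcing terms vanish when $g$ is affine. In general, (\ref{G}) and Lemma \ref{lem-cov} give
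\begin{equation}\label{forcing}
\|\rho_t\|\le c\delta\left(1+\|e_t\|_{P_t}\right),\qquad\|(G_t-J_t)P_t^{1/2}\|_\F\le c\delta .
\end{equation}

Put $z_t=(\E\|\zeta_t\|^2_{P_t})^{1/2}$, which is locally bounded. By (\ref{moments}), $\E\|e_t\|_{P_t}^2=N_x-\E\langle\zeta_t,P_t^{-1}e_t\rangle$, and hence
\begin{equation}\label{ez}
\left(\E\|e_t\|_{P_t}^2\right)^{1/2}\le N_x^{1/2}+z_t .
\end{equation}
Fix $s\ge t_0$ and let $z^*=\sup_{[s,s+T]}z$. Write $\zeta_t=\Phi_{s,t}\zeta_s+\zeta_t'$, where $\zeta'$ solves (\ref{zeta}) with $\zeta'_s=0$. By It\^o's formula and (\ref{lyap}), the drift of $\|\zeta'_t\|^2_{P_t}$ is at most
\[
-2\|C^\T P_t^{-1}\zeta_t'\|^2-2\langle\rho_t,C^\T P_t^{-1}\zeta'_t\rangle+\tfrac12\|(G_t-J_t)P_t^{1/2}\|_\F^2
\le\tfrac12\|\rho_t\|^2+\tfrac12\|(G_t-J_t)P_t^{1/2}\|_\F^2 .
\]
With (\ref{forcing}) and (\ref{ez}) we get $(\E\|\zeta'_t\|^2_{P_t})^{1/2}\le c\delta(1+z^*)$ on $[s,s+T]$. Now (\ref{lyap}) and Lemma \ref{lem-contr} give
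\[
z^*\le z_s+c\delta(1+z^*),\qquad z_{s+T}\le\tfrac12z_s+c\delta(1+z^*).
\]
For small $\delta_0$ it follows that $z^*\le2z_s+c\delta$ and $z_{s+T}\le\frac34z_s+c\delta$. By iteration,
\begin{equation}\label{zbound}
z_t\le c\delta+c\,z_{t_0}(3/4)^{(t-t_0)/T},\qquad t\ge t_0 .
\end{equation}
This leads to the main result, which we state in the original variables.

\begin{theorem}\label{thm-main} (estimation error)
There are constants $\delta_0,c>0$, depending only on $N_x$, with the following property. Assume (\ref{drift}), let $(A,H)$ be detectable, and let the number $\delta$ in (\ref{delta}) be at most $\delta_0$. For every $M>N_x$ and every initial ensemble with invertible $P_0$ there is a deterministic $t_*<\infty$ such that, for all $t\ge t_*$:
\begin{enumerate}
\item[(a)] both $P_t$ and $\E[e_te_t^\T]$ lie between $(1-c\delta)P_\infty$ and $(1+c\delta)P_\infty$;
\item[(b)] $\E\KL\left(\pi_t\,|\,{\rm N}(\bar x_t,P_t)\right)\le c\delta^2$;
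\item[(c)] $\E\langle v,e_t\rangle^2\le(1+c\delta^2)\,\E\langle v,X_t-\hat x_t\rangle^2$ for all $v\in\R^{N_x}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements are invariant under the normalization (\ref{normal}). By (\ref{zbound}) there is a $t_*\ge t_0$ with $z_t\le c\delta$ for $t\ge t_*$. Part (b) is then (\ref{LSI}). By (\ref{moments}) and (\ref{ez}), $\|\E[e_te_t^\T]-\E P_t\|=\|\E[\zeta_te_t^\T]\|\le c\delta$, so (a) follows from Lemma \ref{lem-cov}. Finally, by orthogonality, (\ref{moments}) and (a),
\[
\E\langle v,e_t\rangle^2-\E\langle v,X_t-\hat x_t\rangle^2=\E\langle v,\hat x_t-\bar x_t\rangle^2\le\E\langle v,\zeta_t\rangle^2\le c\delta^2\,\E\langle v,e_t\rangle^2 .
\]
This gives (c) for small $\delta_0$.
\end{proof}

\begin{remark}
Let $H=I$, $R=\eps I$, let $D$ be invertible, and let $d_-$ and $d_+$ be its smallest and largest eigenvalues. With $A=0$ we have
\[
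P_\infty=(2\eps D)^{1/2},\qquad\alpha=(2d_-/\eps)^{1/2},\qquad\delta^2=\eps\,\|f\|_{\rm Lip}^2\,d_+^{1/2}d_-^{-3/2}
\]
for the choice $L=\|f\|_{\rm Lip}d_-^{-1/2}$. Theorem \ref{thm-main} gives (\ref{sharp}) and a relative entropy of order $\eps$, uniformly in $M>N_x$. The remainder ${\cal O}(\eps)$ in (\ref{sharp}) cannot be improved: for $N_x=1$ and $f(x)=ax$ the limiting error is $a\eps+(a^2\eps^2+2\eps D)^{1/2}$.
\end{remark}

\section{Observation operators that give accuracy for small measurement noise}\label{sec-small}

Let $R=\eps R_0$, with $R_0$ fixed. A number $s\in\mathbb C$ is a \emph{zero} of $(A,C,H)$ if there are complex vectors $v\neq0$ and $u$ with
\begin{equation}\label{zero}
Av+Cu=sv,\qquad Hv=0 .
\end{equation}
The zeros do not change when a linear part of $g$ is moved into $A$. Their absence from the closed right half-plane is the strong detectability of Hautus \cite{Hau83}. The following lemma collects two classical facts of linear theory \cite{KS72a,KS72b}. A proof is given in the Appendix.

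\begin{lemma}\label{lem-linear}
If $(A,C)$ is controllable and there is no zero with $\re s\ge0$, then $(A,H)$ is detectable, $\lim_{\eps\to0}P_\infty=0$ and $\liminf_{\eps\to0}\alpha>0$.
\end{lemma}

\begin{theorem}\label{thm-small} (small measurement noise)
Assume (\ref{drift}) and $R=\eps R_0$.
\begin{enumerate}
\item[(a)] If there is no zero with $\re s\ge0$, then $\delta^2={\cal O}(\|P_\infty\|)\to0$ as $\eps\to0$. For every Lipschitz $g$, every $M>N_x$ and every invertible $P_0$, the conclusions of Theorem \ref{thm-main} hold for all small $\eps$. In particular, $\lim_{\eps\to0}\limsup_{t\to\infty}\E\|e_t\|^2=0$.
\item[(b)] If (\ref{zero}) holds with $\re s>0$, then for every $g$ and every $\eps>0$,
\[
\liminf_{t\to\infty}\E\|X_t-\hat x_t\|^2\ge\frac{4\re s\,\|v\|^2}{(\|u\|+L\|v\|)^2}.
\]
\item[(c)] If there is a zero with $\re s\ge0$, then there is a linear $g$ for which $\E\|X_t-\hat x_t\|^2\to\infty$ as $t\to\infty$, for every $\eps>0$.
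\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) combines Lemma \ref{lem-linear} and Theorem \ref{thm-main}.

For (b) we argue as in the Bayesian Cram\'er-Rao bound of \cite{BZ76}. Choose a deterministic complex control that steers $\Psi_0=0$ to $\Psi_1=e^sv$, and put $U_r=e^{sr}u$ for $r>1$. Then $\Psi_r=e^{sr}v$ and $H\Psi_r=0$ for $r\ge1$. Apply Lemma \ref{lem-ibp} to the real and imaginary parts, with constant and linear test functions. We obtain $\Psi_t=\E[(X_t-\hat x_t)\Xi_t]$. Moreover,
\[
\E|\Xi_t|^2\le\E|\Xi_1|^2+\frac{(\|u\|+L\|v\|)^2}{4\re s}\,e^{2t\re s}.
\]
The Cauchy-Schwarz inequality and the limit $t\to\infty$ give (b).

For (c) we first find a real matrix $K$ with $Kv=u$. This is possible if $\re v$ and $\im v$ are linearly independent. Otherwise we may take $v$ real, and the real part of (\ref{zero}) allows us to replace $(s,u)$ by $(\re s,\re u)$; again $K$ exists. Let $g(x)=Kx$. The covariance $\Sigma_t$ of $X_t$ given $X_0$ and $\Y_t$ solves the Riccati equation for the drift matrix $A+CK$ with $\Sigma_0=0$, and it is nondecreasing. If it were bounded, its limit $\Sigma$ would solve the corresponding algebraic equation. Since $(A+CK,C)$ is controllable, $A+CK-\Sigma S$ would then be stable. This contradicts $(A+CK-\Sigma S)v=sv$. Hence $\E\|X_t-\hat x_t\|^2\ge\tr\Sigma_t\to\infty$.
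\end{proof}

\begin{remark}
If $D$ is invertible and $H$ has a nontrivial kernel, every $s$ is a zero. Part (b) then excludes accuracy for every Lipschitz drift and every filter, even if $(A,H)$ is observable. So observability and controllability alone cannot replace the assumption of complete observations in \cite{dWRS18}.
\end{remark}

\section{Accuracy and optimality for fully observed dissipative processes}\label{sec-lorenz}

In this section and the next, $H=I$, $R=\eps I$ with $\eps\le1$, and $D$ is invertible with extreme eigenvalues $d_-\le d_+$. We allow any $M\ge2$ and assume that $P_0$ has the maximal rank $\min(M-1,N_x)$. Constants may now depend on $f$, $C$, $N_x$ and $M$, but not on $\eps$. In place of global Lipschitz continuity we assume that $f$ is $C^1$ and that, for some $a,b,L,\eta_0>0$ and some point $x_*$,
\begin{equation}\label{diss}
\|\nabla f(x)\|\le L(1+\|x\|),\qquad\langle f(x),x-x_*\rangle\le b-a\|x-x_*\|^2,\qquad\E e^{\eta_0\|X_0\|^2}<\infty .
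\end{equation}
The conditions on $f$ hold for Lorenz-63 with the standard parameters and $x_*=(0,0,38)^\T$, and for Lorenz-96 with $x_*=0$. After a translation we may take $x_*=0$. It\^o's formula shows that $\sup_t\E e^{\eta\|X_t\|^2}<\infty$ for small $\eta>0$.

For a process $\xi$ depending on $\eps$, we write $\xi\lesssim\eps^q$ if the following holds. For every $p<\infty$ there are $c_p,\eps_p>0$ such that, for $\eps\le\eps_p$, the moment $\E\|\xi_t\|^p$ is locally bounded in $t$ and $\limsup_{t\to\infty}\E\|\xi_t\|^p\le c_p\eps^{pq}$. For example, $X\lesssim1$. By H\"older's inequality, exponents add under products. Suppose that $\xi\lesssim\eps^q$ is adapted and that $K_s$ is deterministic with $\|K_s\|\le e^{-\gamma s/\sqrt\eps}$ for a fixed $\gamma>0$. The Minkowski and Burkholder-Davis-Gundy inequalities then give
\begin{equation}\label{rules}
\int_0^tK_{t-s}\xi_s\dd s\lesssim\eps^{q+1/2},\qquad\int_0^tK_{t-s}\xi_s\dd B_s\lesssim\eps^{q+1/4},
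\end{equation}
and the same holds with $W$ in place of $B$.

Let $V_t=\tr P_t$, and let $\lambda_t$ be the smallest nonzero eigenvalue of $P_t$. Let $\ell_t$ be the Lipschitz constant of $f$ on the convex hull of $X_t,X^1_t,\ldots,X^M_t$, and put
\[
\Gamma_t=\frac1{M-1}\sum_{i=1}^M(f(X^i_t)-\bar f_t)(X^i_t-\bar x_t)^\T .
\]
We have $\ell_t\le c(1+\|X_t\|+\|e_t\|+V_t^{1/2})$, and as in (\ref{G}),
\begin{equation}\label{Gamma}
\|\Gamma_t(P_t^+)^{1/2}\|_\F\le\ell_tV_t^{1/2},\qquad\|\Gamma_t\|_\F\le\ell_tV_t,\qquad\|f(X_t)-\bar f_t\|\le\ell_t(\|e_t\|+V_t^{1/2}).
\end{equation}
The covariance and the error satisfy
\begin{align}
\dot P_t&=\Gamma_t+\Gamma_t^\T+DP_t^+P_t+P_tP_t^+D-\eps^{-1}P_t^2,\label{cov2}\\
\dd e_t&=(f(X_t)-\bar f_t-\eps^{-1}P_te_t)\dd t+\sqrt2\,C\dd W_t-\eps^{-1/2}P_t\dd B_t .\label{err2}
\end{align}
While the rank is constant, $\|P_t\|$ and $\lambda_t$ are locally Lipschitz in $t$. For almost every $t$, each of them satisfies
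\begin{equation}\label{eig}
\dot\lambda=2\langle v,\Gamma_tv\rangle+2\langle v,Dv\rangle-\eps^{-1}\lambda^2,\qquad|\langle v,\Gamma_tv\rangle|\le\ell_t(V_t\lambda)^{1/2}\le\ell_tV_t,
\end{equation}
where $v$ is a corresponding unit eigenvector. We define the event
\[
\Omega_t=\left\{(d_-\eps)^{1/2}\le\lambda_t\le\|P_t\|\le2(d_+\eps)^{1/2}\right\}.
\]

\begin{lemma}\label{lem-apriori} (a priori bounds)
Under (\ref{diss}) and for small $\eps$, the system (\ref{EnKBF}) has a unique global strong solution, and the rank of $P_t$ is constant. Moreover,
\[
\bar x\lesssim\eps^{-1/4},\qquad V\lesssim\eps^{1/2},\qquad\lambda^{-1}\lesssim\eps^{-1/2},\qquad\mathbf 1_{\Omega_t^c}\lesssim\eps^q\quad\text{for every }q .
\]
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz on the open set of ensembles of maximal rank. By (\ref{eig}) and Young's inequality, $\mu=1/\lambda$ satisfies
\begin{equation}\label{mu}
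\dot\mu\le2\ell V^{1/2}\mu^{3/2}-2d_-\mu^2+\eps^{-1}\le-2d_-\eps^{-1/2}\mu+c\,(\ell^4V^2+\eps^{-1}).
\end{equation}
So the rank cannot drop while the ensemble stays bounded.

Put ${\cal E}=M^{-1}\sum_i\|X^i\|^2$ and $k=V/\eps$. Since $\ell\le c(1+\|X\|+{\cal E}^{1/2})$, the trace of (\ref{cov2}) gives
\[
\dot k\le2\ell k+2\eps^{-1}\tr D-k^2/N_x\le c_1({\cal E}+\|X\|^2+\eps^{-1})-k^2/(2N_x).
\]
With $k_0=(4N_xc_1/\eps)^{1/2}$ and $y=\max(k-k_0,0)$, we get
\[
\dot y\le c_1({\cal E}+\|X\|^2)-y^2/(4N_x)
\]
almost everywhere. Next we apply It\^o's formula to ${\cal E}=\|\bar x\|^2+\frac{M-1}MV$. Using (\ref{diss}) and $\langle\bar x,P(X-\bar x)\rangle\le\frac14\langle X,PX\rangle$, we find
\[
\dd{\cal E}\le\left(c-2a{\cal E}+\eps k^2+\tfrac12k\|X\|^2\right)\dd t+2\eps^{-1/2}\langle P\bar x,\dd B\rangle .
\]
The quadratic variation of the last term grows at rate at most $4\eps k^2{\cal E}$.

Let ${\cal U}=1+{\cal E}+ay/c_1$ and $p\ge2$. In It\^o's formula for ${\cal U}^p$ we use $k\le k_0+y$ and $\eps k_0^2=4N_xc_1$. The terms of order $\eps y^2$ and $y\|X\|^2$ are absorbed by the negative multiple of $y^2$ once $\eps\le\eps_p$. The drift of ${\cal U}^p$ is therefore at most
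\[
p\,{\cal U}^{p-1}\left(-a\,{\cal U}+c_p\eps^{-1/2}(1+\|X\|^4)\right)\le-a\,{\cal U}^p+c_p'\eps^{-p/2}(1+\|X\|^{4p}).
\]
Localization and Gronwall's lemma exclude explosion and give ${\cal U}\lesssim\eps^{-1/2}$. Hence $\bar x\lesssim\eps^{-1/4}$, $\ell\lesssim\eps^{-1/4}$ and $V\le\eps(k_0+y)\lesssim\eps^{1/2}$. The bound on $\lambda^{-1}$ follows from (\ref{mu}) and (\ref{rules}).

Finally, let $\xi$ be the positive part of $\|P\|-(2d_+\eps)^{1/2}$ or of $(2d_-\eps)^{1/2}-\lambda$. By (\ref{eig}), $\dot\xi\le-(2d_-/\eps)^{1/2}\xi+2\ell V$ almost everywhere, so $\xi\lesssim\eps^{3/4}$. On $\Omega_t^c$, one of the two processes $\xi$ exceeds a fixed multiple of $\eps^{1/2}$. Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm-lorenz} (estimation error for dissipative drifts)
Assume (\ref{diss}), $H=I$, $R=\eps I$, $M>N_x$, and that $D$ and $P_0$ are invertible. There are $c,\eps_0>0$ such that, for $\eps\le\eps_0$ and all sufficiently large $t$,
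\[
\left|\E\|e_t\|^2-\sqrt{2\eps}\,\tr D^{1/2}\right|\le c\eps,\qquad
\E\|\bar x_t-\hat x_t\|^2\le c\eps^{3/2},\qquad
\E\KL\left(\pi_t\,|\,{\rm N}(\bar x_t,P_t)\right)\le c\eps .
\]
\end{theorem}

\begin{proof}
Let $P_\infty=(2\eps D)^{1/2}$, $\Delta=P-P_\infty$ and $K_s=e^{-sP_\infty/\eps}$. We have
\[
\tr\left(\Delta(P^2-P_\infty^2)\right)=\tr\left(\Delta(P+P_\infty)\Delta\right)\ge(2d_-\eps)^{1/2}\|\Delta\|_\F^2 .
\]
Hence (\ref{cov2}) and (\ref{Gamma}) give, almost everywhere,
\begin{equation}\label{Delta2}
\frac{\dd}{\dd t}\|\Delta_t\|_\F\le-(2d_-/\eps)^{1/2}\|\Delta_t\|_\F+2\ell_tV_t .
\end{equation}
The centered Gaussian process
\[
e^0_t=\int_0^tK_{t-s}\left(\sqrt2\,C\dd W_s-\eps^{-1/2}P_\infty\dd B_s\right)
\]
has covariance tending to $P_\infty$, so $e^0\lesssim\eps^{1/4}$. By (\ref{err2}),
\[
e_t-e_t^0=K_te_0+\int_0^tK_{t-s}\left(f(X_s)-\bar f_s-\eps^{-1}\Delta_se_s\right)\dd s-\eps^{-1/2}\int_0^tK_{t-s}\Delta_s\dd B_s .
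\]
Suppose that $e\lesssim\eps^q$ with $q\le\frac14$, and put $q'=\min(q,0)$. Then $\ell\lesssim\eps^{q'}$, and (\ref{Delta2}) gives $\Delta\lesssim\eps^{1+q'}$. By (\ref{rules}) and (\ref{Gamma}), $e-e^0\lesssim\eps^{1/2+q+q'}$. Lemma \ref{lem-apriori} allows us to start with $q=-\frac14$. We obtain $q=0$, then $q=\frac14$, and finally
\[
\Delta\lesssim\eps,\qquad e-e^0\lesssim\eps^{3/4}.
\]
This proves the first estimate.

For the other two we use Lemma \ref{lem-ibp} with $A=0$ and $g=C^\T D^{-1}f$. Its proof remains valid. Indeed, now $\|a_s^\theta\|\le c_t|\theta|(1+\|X_s\|)$ for $|\theta|\le1$, and $X_s$ has a uniformly bounded Gaussian moment. For small $\theta$, Novikov's condition therefore holds and $Z^\theta$ is bounded in $L^4$, which justifies the differentiation. For fixed $t>1$ take
\[
\Psi_s=\min(s,1)K_{t-s},\qquad U_s=C^\T D^{-1}\dot\Psi_s .
\]
Then $\Psi_t=I$, and $U_s=2C^\T P_\infty^{-1}K_{t-s}$ for $s>1$. Up to a contribution from $[0,1]$ whose moments decay exponentially in $t$, the difference $\Xi_t-P_\infty^{-1}e^0_t$ equals $-2^{-1/2}\int_0^tK_{t-s}J_s^\T\dd W_s$. Since $J\lesssim1$, this difference is $\lesssim\eps^{1/4}$. So (\ref{stein}) holds with
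\[
\zeta_t=P_t\Xi_t-e_t=P_t(\Xi_t-P_\infty^{-1}e_t^0)+\Delta_tP_\infty^{-1}e^0_t-(e_t-e_t^0)\lesssim\eps^{3/4}.
\]
Consequently $\|\zeta\|_P^2\le\|\zeta\|^2/\lambda\lesssim\eps$, and Lemma \ref{lem-stein} applies. Only finitely many moments have been used, so a single $\eps_0$ suffices.
\end{proof}

\section{Loss of accuracy for singular empirical covariance matrices}\label{sec-singular}

When $M\le N_x$, the observations do not correct the error in the kernel of $P_t$. Accuracy could then result only from a fast rotation of this kernel. We show that the rotation is too slow. The notation is that of Section \ref{sec-lorenz}.

\begin{theorem}\label{thm-singular} (lower bound for small ensembles)
Let $H=I$, $R=\eps I$, and let $D$ be invertible. Assume that $f$ is globally Lipschitz or that (\ref{diss}) holds. Let $2\le M\le N_x$, and let the initial particles be affinely independent. There are $c_0,\eps_0>0$ such that
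\[
\limsup_{T\to\infty}\frac1T\int_0^T\E\|e_t\|^2\dd t\ge c_0\qquad\text{for all }\eps\le\eps_0 .
\]
\end{theorem}

\begin{proof}
Under (\ref{diss}) we use Lemma \ref{lem-apriori}. If $f$ is globally Lipschitz, then $\ell_t\le\|f\|_{\rm Lip}$. In that case (\ref{eig}) and (\ref{mu}) give deterministic bounds on $V_t$ and $\lambda_t^{-1}$, and global existence follows as in Proposition \ref{prop-wp}. For small $\eps$, (\ref{eig}) also shows that $\Omega_t$ holds surely beyond a deterministic time.

Write $\Av[\xi]=\limsup_{T\to\infty}T^{-1}\int_0^T\E\xi_t\,\dd t$ and $m=\Av[\|e\|^2]$. We may assume $m\le1$. Put $\eta=m+\eps^{1/2}$. Splitting according to $\Omega_t$, we obtain in both cases
\begin{equation}\label{averages}
\Av[\ell^2]\le c,\qquad\Av[\ell^2V]\le c\eps^{1/2},\qquad\Av[\|e\|^2/\lambda]\le c\eps^{-1/2}\eta,\qquad\Av[\|f(X)-\bar f\|]\le c\eta^{1/2}.
\end{equation}

Let $\Pi=I-PP^+$ be the orthogonal projection onto the kernel of $P$. Note that $\Gamma\Pi=0$. Differentiating $\Pi P=0$ and $\Pi^2=\Pi$, and using (\ref{cov2}), we find
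\[
\dot\Pi=-\Theta-\Theta^\T,\qquad\Theta=\Pi\dot PP^+=\Pi(\Gamma+D)P^+ .
\]
Since $\Theta=\Pi\Theta(I-\Pi)$ and $\Pi D(I-\Pi)=\Theta P-\Pi\Gamma$, the bound (\ref{Gamma}) gives
\[
-\frac{\dd}{\dd t}\tr(D\Pi)=2\tr(D\Theta)=2\|\Theta P^{1/2}\|_\F^2-2\tr(\Gamma\Theta^\T)\ge\|\Theta P^{1/2}\|_\F^2-\ell^2V .
\]
The function $\tr(D\Pi)$ is bounded, so $\Av[\|\Theta P^{1/2}\|_\F^2]\le c\eps^{1/2}$. Now $\|\Theta e\|\le\|\Theta P^{1/2}\|_\F\|e\|\lambda^{-1/2}$, and (\ref{averages}) yields
\begin{equation}\label{rotation}
\Av[\|\Theta e\|]\le c\eta^{1/2}.
\end{equation}

By (\ref{err2}), the process $w=\Pi e$ satisfies
\[
\dd w=\left(\Pi(f(X)-\bar f)-\Theta e-\Theta^\T e\right)\dd t+\sqrt2\,\Pi C\dd W ,
\]
and $\langle w,\Theta^\T e\rangle=0$. The function $\varphi(w)=(\eta+\|w\|^2)^{1/2}$ has gradient $w/\varphi$ and Hessian at least $\eta\varphi^{-3}I$. Also $\tr(\Pi D)\ge d_-$, because $\Pi\ne0$. It\^o's formula therefore gives
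\[
d_-\eta\int_0^T\E\,\varphi(w_t)^{-3}\dd t\le\E\,\varphi(w_T)+\int_0^T\E\left[\|\Theta_te_t\|+\|f(X_t)-\bar f_t\|\right]\dd t .
\]
Divide by $T$ and let $T\to\infty$ along a sequence on which $\E\|e_T\|^2$ is bounded; such a sequence exists because $m\le1$. By Jensen's inequality, the lower limit of the left-hand side is at least $d_-\eta(\eta+m)^{-3/2}\ge2^{-3/2}d_-\eta^{-1/2}$. By (\ref{averages}) and (\ref{rotation}), the upper limit of the right-hand side is at most $c\eta^{1/2}$. Hence $m+\eps^{1/2}$ is bounded below by a positive constant that does not depend on $\eps$.
\end{proof}

\begin{remark}
Theorems \ref{thm-lorenz} and \ref{thm-singular} apply to the Lorenz-63 model of \cite[Section 6]{dWRS18}. They prove the rate observed there for $M=4$. They also show that the rate reported for $M=2$ and $M=3$ cannot persist as $\eps\to0$ for the continuous-time filter.
\end{remark}

\section{Examples}\label{sec-examples}

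We first consider Langevin dynamics with position $q_t$ and velocity $p_t$ in $\R^d$, of which only the position is observed:
\[
\dd q_t=p_t\dd t,\qquad\dd p_t=g(q_t,p_t)\dd t+\sqrt2\,\dd W_t,\qquad\dd Y_t=q_t\dd t+\eps^{1/2}\dd B_t .
\]
There are no zeros. Solving (\ref{ARE}) gives
\[
P_\infty=\begin{pmatrix}2^{3/4}\eps^{3/4}I&2^{1/2}\eps^{1/2}I\\2^{1/2}\eps^{1/2}I&2^{5/4}\eps^{1/4}I\end{pmatrix},\qquad\alpha=(2\eps)^{-1/4},\qquad\delta^2={\cal O}(\eps^{1/2}).
\]
Let $g$ be any Lipschitz force and let $M>2d$. By Theorem \ref{thm-main}, the long-time mean squared errors of position and velocity are $2^{3/4}d\,\eps^{3/4}$ and $2^{5/4}d\,\eps^{1/4}$, up to factors $1+{\cal O}(\eps^{1/4})$. Each exceeds the error of the optimal filter by a factor of at most $1+{\cal O}(\eps^{1/2})$.

The second example shows that a restriction on $\delta$ is needed even for complete observations. Let $N_x=2$, $C=H=R=I$, $M\ge3$, and
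\[
f(x)=\left(x_1,\ x_2-2\min\{x_2,\max(2x_1-x_2,0)\}\right)^\T .
\]
This drift is globally Lipschitz. It equals $x$ on the cone ${\cal K}_1=\{x_2\ge2x_1\ge0\}$, and it equals $(x_1,-x_2)^\T$ on the cone ${\cal K}_2=\{x_1\ge0,\ x_2\le x_1\}$. Fix deviations $X_0^i-\bar x_0$ with $P_0={\rm diag}(\sqrt3+1,\sqrt3-1)$. Put $\beta=3(2-\sqrt3)<1$, $X_0=n(1,3)^\T$ and $\bar x_0=n(1,\beta)^\T$, with $n>0$.

As long as the signal lies in ${\cal K}_1$ and all particles lie in ${\cal K}_2$, the deviations $X^i_t-\bar x_t$ are constant. The pair $(X_t,\bar x_t)$ then solves a linear equation, whose drift matrix is diagonalizable with eigenvalues $1,1,-\sqrt3,-\sqrt3$. The solution of this equation is $e^t(X_0,\bar x_0)+e^t\xi_t$, where the process $\xi$ does not depend on $n$ and is almost surely bounded on $[0,\infty)$. For large $n$, with probability at least $\frac12$, the signal and the particles therefore never leave their cones and $\|e_t\|\ge ne^t$ for all $t$. Thus $\E\|e_t\|^2$ grows exponentially. The optimal filter has bounded mean squared error, because this already holds for the estimator $\dd\tilde x_t=f(\tilde x_t)\dd t+k(\dd Y_t-\tilde x_t\dd t)$ with $k>\|f\|_{\rm Lip}$.

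\section{Conclusions}

For drifts of the form (\ref{drift}) and small measurement noise, $N_x+1$ particles suffice for the EnKBF to reproduce the filtering distribution to leading order at all large times. The required condition on the zeros is necessary for any filter that is accurate throughout this class. For fully observed processes with invertible diffusion tensor, the result extends to the Lorenz systems and the threshold $M>N_x$ is exact.

Several questions remain open. We have not treated nonlinear observation operators, or nonlinearities that act outside the range of $C$. In the presence of a zero on the imaginary axis, we have not determined for which individual $g$ the filter is accurate. The constants in Theorem \ref{thm-main} depend on $N_x$, and those in Theorem \ref{thm-lorenz} also depend on $M$.

\section*{Appendix: Supplement to the proof of Theorem \ref{thm-small}}

\begin{proof}[Proof of Lemma \ref{lem-linear}]
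An eigenvector of $A$ in the kernel of $H$ gives a zero with $u=0$. Hence $(A,H)$ is detectable. The matrix $P_\infty$ and the zeros depend on $C$ only through $D$. We may therefore assume that $C$ is injective, with $m$ columns.

\medskip\noindent
\emph{The covariance.} By the comparison theorem for Riccati equations \cite{LR95}, $P_\infty$ is nondecreasing in $\eps$. It therefore has a limit $\bar P\ge0$ as $\eps\to0$. Equation (\ref{ARE}) implies
\[
H\bar P=0,\qquad A\bar P+\bar PA^\T+2D\ge0 .
\]
Suppose that $\bar P\ne0$, and write $\bar P=ZZ^\T$ with $Z$ injective. The inequality above is equivalent to
\[
(AZ-Z)(AZ-Z)^\T\le(AZ+Z)(AZ+Z)^\T+4CC^\T .
\]
Douglas' lemma \cite{Dou66} states that $E_1E_1^\T\le E_2E_2^\T$ implies $E_1=E_2T_0$ for some $T_0$ with $\|T_0\|\le1$. Thus
\[
AZ-Z=(AZ+Z)T_1+2CT_2,\qquad T_1^\T T_1+T_2^\T T_2\le I,
\]
with $T_1$ square. Take a complex eigenvector $y$ with $T_1y=\mu y$, and put $v=Zy\neq0$. Then $|\mu|\le1$, $Hv=0$ and
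\[
(1-\mu)Av-(1+\mu)v=2CT_2y .
\]
If $\mu=1$, then $T_2y=0$ and hence $v=0$, which is false. So $s=(1+\mu)/(1-\mu)$ is a zero with $\re s\ge0$. This contradiction shows that $\bar P=0$.

\medskip\noindent
\emph{The decay rate.} Let $H_0=R_0^{-1/2}H$. For real $\omega$ such that $i\omega$ is not an eigenvalue of $A$, put
\[
{\cal G}=\sqrt2\,H_0(i\omega-A)^{-1}C,\qquad{\cal T}=I+\eps^{-1}H_0(i\omega-A)^{-1}P_\infty H_0^\T .
\]
Equation (\ref{ARE}) gives ${\cal T}{\cal T}^*=I+\eps^{-1}{\cal G}{\cal G}^*$, and $\det{\cal T}=\det(i\omega-A_\infty)/\det(i\omega-A)$. By the Cauchy-Binet formula,
\[
p_\eps(\omega):=\det(i\omega-A_\infty)\det(-i\omega-A_\infty)=\sum_{k=0}^m\eps^{-k}q_k(\omega).
\]
Here $q_k(\omega)$ is $|\det(i\omega-A)|^2$ times the sum of the squared moduli of the $k\times k$ minors of ${\cal G}$. Using $m+1$ different values of $\eps$, we see that each $q_k$ is a polynomial. It is nonnegative on $\R$, so it either vanishes identically or has even degree and a positive leading coefficient.

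By the Schur complement formula, $q_m(\omega)$ is the sum of the squared moduli of those minors of order $N_x+m$ of
\[
\begin{pmatrix}i\omega-A&-\sqrt2\,C\\H_0&0\end{pmatrix}
\]
that contain the first $N_x$ rows. This matrix is injective, because $i\omega$ is not a zero. Its first $N_x$ rows are linearly independent, by controllability. Hence $q_m>0$ on $\R$.

Suppose that $\alpha\to0$ along a sequence $\eps_n\to0$. Then $p_{\eps_n}$ has a root $\omega_n$ with $\im\omega_n\to0$. A finite limit point of $(\omega_n)$ would be a real root of $q_m$, since $\eps^mp_\eps\to q_m$. So $|\omega_n|\to\infty$. For large $n$, every $q_k$ that is not identically zero then has positive real part at $\omega_n$. This contradicts $p_{\eps_n}(\omega_n)=0$.
\end{proof}

\end{document}
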